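\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\St}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Heavy particle voids in stirred flows: algebraic tails with
scale-independent exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nearly empty regions in suspensions of heavy particles are studied
analytically for three-dimensional Navier--Stokes flow with a spectral
cutoff, random forcing and bounded velocity. The particle equation is treated
without approximation. For small response time $\tau$, the stationary
probability that the coarse-grained density is below $\rho$ is proved to lie
between two powers of $\rho$, both with exponents of order $1/\tau$. An
algebraic lower bound holds for every $\tau$. It is also proved that, at any
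Stokes number, the low-density exponents are the same at all scales where the
maximal local Stokes number is small. As a consequence, the density
distribution is not a function of a rescaled contraction rate or of a local
Stokes number alone, even to logarithmic accuracy as $\tau\to0$. The lower
bounds come from flow histories that undo their own stirring while
centrifugal ejection accumulates.
\end{abstract}

\maketitle

Cloud droplets grow at rates that depend on how many neighbors they have, and
turbulence makes this number very uneven~\cite{shaw}. Particles denser than
the fluid are thrown out of eddies~\cite{maxey} and leave voids behind. In
simulations, Bec \emph{et al.}~\cite{bec} found that the cumulative
distribution of the density, coarse-grained at an inertial-range scale $r$,
behaves as $\rho^{\alpha(r,\tau)}$ at small $\rho$, where $\tau$ is the
particle response time. They proposed that the whole distribution depends on
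$r$ and $\tau$ only through a contraction rate $\propto\tau/r^{5/3}$, or
$\tau/r^{4/3}$ at very large Reynolds number. Later studies favored the local
Stokes number $\St_r\propto\tau/r^{2/3}$ for pair
statistics~\cite{bragg,ariki}, or a turbophoretic P\'eclet number
$\propto r^{0.84}/\tau$~\cite{vallee}. The algebraic tail has been explained
in simplified settings. Bec and Ch\'etrite~\cite{chetrite} obtained an
algebraic lower bound in a lattice model, and estimated an exponent
proportional to the cell size divided by the ejection rate. Wilkinson
\emph{et al.}~\cite{wilkinson} argued that such tails appear when exponential
dilution is interrupted at a finite rate, and evaluated the exponent for
one-dimensional maps. We know of no proof for particles obeying Newton's law
in an incompressible flow.

In this Letter we give such a proof for a randomly forced Navier--Stokes
system, and determine how the tail depends on $\tau$ and $r$. Its exponents
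are of order $1/\tau$ at weak inertia. Contrary to the expectation
of~\cite{bec,chetrite}, they do not depend on $r$. The reason is that a small
void can be inflated into a large one with a probability that is independent
of how empty it is. These two facts exclude a collapse of the full
distribution in any variable $\tau/r^{a}$ with $a\neq0$.

Particles move in a periodic box of side $2\pi$ under Stokes drag,
\begin{equation}
 \tau\ddot X=u_t(X)-\dot X .
 \label{newton}
\end{equation}
As in a spectral simulation, $u_t$ belongs to the space $\cH$ of real,
divergence-free, mean-zero fields with wavenumbers $\max_i|k_i|\le N$, where
$N\ge2$ is arbitrary. We give $\cH$ the $L^2$ norm and call $\Pi$ the
orthogonal projection onto it. The fluid obeys
\begin{equation}
 du=[\nu\nabla^2u-\Pi(u\cdot\nabla u)]\,dt+Q\,dB-\hat n\,dL .
 \label{ns}
\end{equation}
Here $\nu>0$, $B$ is a standard Brownian motion in $\cH$, and $Q$ is
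invertible and commutes with translations. Every mode is forced, but the
small-scale forcing may be arbitrarily weak. The last term is normal
reflection at the boundary of a compact, convex, translation-invariant
neighborhood $\cK$ of $0$ in $\cH$; such equations are well
posed~\cite{tanaka}. This term acts only on $\partial\cK$, and $\cK$ may be
arbitrarily large. Let $U$ and $\Lambda$ be the maxima of $|u(x)|$ and
$|\nabla u(x)|$ for $u\in\cK$, and define the maximal local Stokes number
\begin{equation}
 \St_r^*=\frac{\tau}{r}\,\max\{|u(x)-u(x')|:\ u\in\cK,\ |x-x'|\le r\}.
\end{equation}
For instance, if $\cK$ is defined by the Kolmogorov-type bound
$|u(x)-u(x')|\le M(\varepsilon|x-x'|)^{1/3}$, then $\St^*_r\le M\St_r$ with
$\St_r=\tau\varepsilon^{1/3}r^{-2/3}$.

The Markov process $(u,X,\dot X)$ preserves the compact set $|\dot X|\le U$.
It therefore has a stationary law, which can be made homogeneous by averaging
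over translations. We fix any such law; it will turn out to be unique at
small $\tau$. The steady mass distribution $\mu_t$ is the conditional law of
the particle state at time $t$, given the flow up to that time. It describes
infinitely many particles carried by one realization of the flow, and it is
transported by (\ref{newton}). Let $m_r$ be the fraction of the mass in a
given cube of side $r$, and set
\begin{equation}
 \rho_r=(2\pi/r)^3m_r,\qquad F_{r,\tau}(\rho)=\PP(\rho_r\le\rho).
\end{equation}

Our main result is the following. \emph{Fix the flow (\ref{ns}) and any
$\tau_1>0$. There are constants $c,C,\tau_0>0$ such that, for
$0<\tau\le\tau_1$, $0<r\le R\le1$, $0<\rho<1$ and $m\ge0$,}
\begin{align}
 &F_{r,\tau}(\rho)\le C\,r^{-6}\rho^{\,c/\tau}
   &&\text{if }\tau\le\tau_0,\label{upper}\\
 &F_{r,\tau}(\rho)\ge c\,(r\tau)^C\rho^{\,C/\tau},\label{lower}\\
 &(r/2)^{C/\tau}\,\PP(m_r\le m)\le\PP(m_R\le m)\le\PP(m_r\le m)
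   &&\text{if }\St^*_r\le1/10.\label{scales}
\end{align}
The last two bounds do not require $\tau\Lambda$ to be small, so caustics are
allowed. Below, $c$ and $C$ may change from line to line, but depend only on
the flow and on $\tau_1$. We take $\tau_0\Lambda\le1/10$, so that
(\ref{scales}) applies at every $r\le1$ when $\tau\le\tau_0$.

We draw the consequences before giving the proofs. Let $\alpha_-$ and
$\alpha_+$ be the lower and upper limits of $\ln F_{r,\tau}(\rho)/\ln\rho$ as
$\rho\to0$. Both equal the $\alpha$ of~\cite{bec} for a pure power law, and
$\alpha_-$ is the order beyond which negative moments of $\rho_r$ diverge.
By (\ref{scales}), $\alpha_\pm$ take the same values at all scales $r\le1$
with $\St^*_r\le1/10$. By (\ref{upper}) and (\ref{lower}),
\begin{equation}
 c/\tau\le\alpha_-(\tau)\le\alpha_+(\tau)\le C/\tau
 \qquad(\tau\le\tau_0).
 \label{alpha}
\end{equation}
In particular, at weak inertia every cube almost surely has positive mass.
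With $n$ particles, a cube is empty with probability
$\langle(1-m_r)^n\rangle$. This lies between $(1-1/n)^n\,\PP(m_r\le1/n)$ and
$\int_0^\infty e^{-z}\,\PP(m_r\le z/n)\,dz$, hence between multiples of
$n^{-C/\tau}$ and $n^{-c/\tau}$. The log-normal description of
voids~\cite{schmidt}, which gives a decay faster than any power, thus cannot
extend to $n\to\infty$.

A collapse in the variable $\tau/r^a$ would mean
$F_{r,\tau}=F_{R,\lambda\tau}$ with $\lambda=(R/r)^a$. Even a much weaker
property is impossible: for fixed $r<R\le1$,
\begin{equation}
 \lim_{\tau\to0}\frac{\ln F_{r,\tau}(\rho)}{\ln F_{R,\lambda\tau}(\rho)}=1
 \ \text{ for all }\rho\in(0,1)\quad\Longrightarrow\quad\lambda=1 .
 \label{nocollapse}
\end{equation}
Indeed, put $I_r(\rho)=\liminf_{\tau\to0}[-\tau\ln F_{r,\tau}(\rho)]$. By
(\ref{upper}) and (\ref{lower}), $I_r(\rho)/\ln(1/\rho)$ lies in $[c,C]$. By
(\ref{scales}), $0\le I_R(\rho r^3/R^3)-I_r(\rho)\le C\ln(2/r)$. Hence
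$\liminf_{\rho\to0}I_r(\rho)/\ln(1/\rho)$ is positive, finite and independent
of $r$. The hypothesis in (\ref{nocollapse}) gives $I_R=\lambda I_r$, so
$\lambda=1$.

The proofs use two properties of the flow. First, let $\PP'$ be the law
obtained by replacing the bracket in (\ref{ns}) with another fixed smooth
drift. Girsanov's formula and the Cauchy--Schwarz inequality give
\begin{equation}
 \PP(E)\ge e^{-CT}\,\PP'(E)^2
 \label{girsanov}
\end{equation}
for every initial field and every event $E$ on $[0,T]$. With zero drift, and
until $\partial\cK$ is reached, $\PP'$ describes the Brownian motion
$u_0+QB_t$. Second, the fluid can be almost stopped. For fixed $t_0>0$ and
all $u_0\in\cK$,
\begin{equation}
 \PP(|u_{t_0}|\le\kappa)\ge c\,\kappa^C\qquad(0<\kappa\le1).
 \label{stop}
\end{equation}
To see this, use the drift $-\Gamma u$. Reflection does not increase $|u|$,
so $\langle|u_t|^2\rangle'\le Ce^{-2\Gamma t}+C/\Gamma$. For large $\Gamma$,
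(\ref{girsanov}) shows that a fixed small ball is reached at time $t_0/2$
with probability at least $c$. From there, Brownian motion stays inside $\cK$
and ends within $\kappa$ of $0$ with probability at least
$c\kappa^{\dim\cH}$. A second use of (\ref{girsanov}) gives (\ref{stop}).

We now consider the attractor on which particles lie. Put $W=\tau\dot X$ and
$Y=X+W$, the point where the particle would stop if the fluid came to rest.
Then
\begin{equation}
 \dot Y=u(Y-W),\qquad \dot W=u(Y-W)-W/\tau .
 \label{YW}
\end{equation}
The term $-W/\tau$ only damps, so Gronwall estimates in these variables are
uniform in $\tau$. Let $\delta$ denote differences between two particles,
with positions lifted to $\mathbb R^3$ in any way. Suppose that
$\tau|\delta u|\le S(|\delta X|+\ell)$ and $S(1+\theta)^2<\theta$. Wherever
$G=|\delta W|-\theta(|\delta Y|+\ell)$ is positive,
\[
 \tau\dot G\le-|\delta W|+(1+\theta)\tau|\delta u|
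 \le-[1-S(1+\theta)^2/\theta]\,G .
\]
Consequently the inequality
\begin{equation}
 |\delta W|\le\theta\,(|\delta Y|+\ell)
 \label{cone}
\end{equation}
is preserved in time, and holds for any two trajectories whose speeds were at
most $U$ throughout the past. For $S\le1/10$, both $\theta=2S$ and $\theta=2$
are allowed. Let $\mathcal A_t$ be the set of states of these trajectories at
time $t$. It is determined by the past flow and carries $\mu_t$. Its
projections on $X$ and on $Y$ cover the box. Indeed, for particles released
at rest at an earlier time, both maps from the release point are homotopic to
the identity, hence onto; compactness lets us send the release time to
$-\infty$. For $\tau\le\tau_0$ we may take $S=\tau\Lambda$ and $\ell=0$. Then
$\mathcal A_t$ is a graph $W=w_t(Y)$ with Lipschitz constant at most
$2\tau\Lambda$, the known slow manifold~\cite{haller}.

The upper bound (\ref{upper}) expresses that mixing proceeds at a rate of
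order one, whereas volumes change at a rate of order $\tau$. Consider pair
states $(u,Y,W,Y',W')$ with speeds at most $U$ and
$|\delta W|\le2\tau\Lambda D$, where $D>0$ is the periodic distance between
$Y$ and $Y'$. This set is invariant by (\ref{cone}). We claim that, for
$\tau_0$ small enough and some $p\in(0,1)$, the laws $P_t$ and $\tilde P_t$
evolved from two such states satisfy
\begin{equation}
 \|P_t-\tilde P_t\|_{\rm TV}\le Ce^{-ct}(D^{-p}+\tilde D^{-p})
 \label{mix}
\end{equation}
in total variation. We follow the method developed for
tracers~\cite{baxendale,dolgopyat,bedrossian}; the additional difficulty is
uniformity in $\tau$. Harris' theorem~\cite{harris} concerns a kernel with
$PV\le k_1V+k_2$, where $V\ge0$ and $k_1<1$, whose transitions from
$\{V\le3k_2/(1-k_1)\}$ all dominate $k_3>0$ times one probability measure. It
bounds the distance after $n$ steps by $Ce^{-cn}(1+V+\tilde V)$, with
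constants depending only on $k_1,k_2,k_3$. We verify its hypotheses for
$V=D^{-p}$.

Note first that $f\mapsto(f(y),f(y'))$ maps $\cH$ onto $\mathbb R^6$ when
$y\ne y'$. For if $(e,e')$ is orthogonal to the image, then
$e+e^{ik\cdot(y'-y)}e'$ is parallel to $k$ for every retained $k$. Comparing
$k$ and $2k$ shows that $e$ and $e'$ are parallel to each $k$ with
$\max_i|k_i|=1$ and $e^{ik\cdot(y'-y)}\ne1$. Two such $k$ are independent, so
$e=e'=0$. Similarly, $(f(y),\nabla f(y))$ takes all values with traceless
gradient. Cosine modes centered at $y$ give the value, and sine modes give
the matrices $e\otimes k$ with $e\perp k$, which span the traceless matrices.

On a unit time interval, write $B=\bar B+\sum_{i=1}^3a_ih_i(t)$ with
$a_i\in\cH$, $h_i(0)=0$ and
\[
 \dot h_1=1_{[0,1/2]},\quad \dot h_2=1_{[1/2,1]},\quad
 \dot h_3=\tau^{-1/2}e^{-(1-t)/\tau},\qquad \int_0^1\dot h_i\,d\bar B=0 .
\]
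The vector $a$ is Gaussian and independent of $\bar B$, and its covariance
tends to twice the identity as $\tau\to0$. By Anderson's inequality,
$\PP(\sup|\bar B|\le\epsilon_0)\ge\PP(\sup|B|\le\epsilon_0)>0$. Describe the
final velocity of each particle by $\zeta=\tau^{-1/2}[\dot X_1-u_1(Y_1)]$.
For small $u_0$, $\bar B$ and $a$, the flow stays inside $\cK$, and
$u_t(X_t)-u_1(Y_1)=[Q(B_t-B_1)](Y_1)+O(1-t+\tau)$. Integrating (\ref{newton})
gives
\[
 \zeta=-\Big[Q\int_0^1\dot h_3\,dB\Big](Y_1)+O(\sqrt\tau)
 =-\tfrac12(Qa_3)(Y_1)+O(\sqrt\tau).
\]
These error bounds also hold after one differentiation in $a$, because
$\partial_aW=O(\tau)$ and $\partial_a\dot Y=O(1)$ by (\ref{YW}). Moreover
$|h_3|\le\sqrt\tau$. Hence, as $\tau$, $u_0$ and $\sup|\bar B|$ tend to zero,
the map $a\mapsto(u_1,Y_1,Y_1',\zeta,\zeta')$ converges in $C^1$ near $a=0$,
uniformly in the initial particle states. In the limit, its first three
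components describe tracers in the flow driven from rest by
$a_1h_1+a_2h_2$.

The limiting derivative at $a=0$ is onto. In the linearized equation
$\dot u=\nu\nabla^2u+Q\dot B$, the map
$(a_1,a_2)\mapsto(u_1,\int_0^1u\,dt)$ is bijective. Indeed, if both outputs
vanish then $a_1+a_2=0$, and then $(e^{\nu\nabla^2/2}-1)^2Qa_1=0$. The tracer
displacements are the values of $\int_0^1u\,dt$ at two distinct points, and
$a_3$ controls $(\zeta,\zeta')$ in the same way. The inverse function
theorem, whose bounds persist under small $C^1$ perturbations, now gives a
local lower bound. For small $u_0$, the law of $(u_1,Y_1,Y_1',\zeta,\zeta')$
dominates $c$ times Lebesgue measure on a ball of fixed radius about
$(0,Y_0,Y_0',0,0)$. This is uniform in small $\tau$, in the initial
velocities, and in positions with $D$ bounded below. Starting from any state
with $D$ bounded below, apply (\ref{stop}) once; this changes $D$ by a
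bounded factor. Then repeat the local bound a bounded number of times, along
a path of distinct positions leading to a fixed pair. This gives the common
minorant required by Harris' theorem at a fixed time, and hence at each later
time.

The same argument applies to a tracer position $x$ and its deformation matrix
$J\in SL_3(\mathbb R)$, started from $J=I$. At some time $T_1$, the law of
$(u,x,J)$ dominates $\vartheta>0$ times a fixed product law: $u$ is uniform
in a small ball, $x$ is uniform in the box, and $J$ has normalized Haar
measure on $\|J\|\le2$. This yields stretching by an argument of Furstenberg
type~\cite{furstenberg}. Each step of length $T_1$ can be drawn from the
product law with probability $\vartheta$, independently of the past; call
such a step a renewal. For $\det J=1$, the average of $|Je|^{-3}$ over unit
vectors $e$ is $1$. By Jensen's inequality, the average of $\ln|Je|$ is then
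nonnegative, and positive unless $J$ is a rotation. The renewal law of $J$ is
invariant under rotations on both sides. Each renewal therefore adds a fixed
positive amount to the mean logarithmic length of a vector. It also makes the
direction uniform and independent of $(u,x)$, so the steps before the next
renewal contribute a nonnegative mean. The steps before the first renewal
contribute at least $-\Lambda T_1/\vartheta$. Thus
$\langle\ln|J_{T_2}e|\rangle\ge1$ at some time $T_2$, for all initial data.
Since $|\ln|J_{T_2}e||\le\Lambda T_2$, we get
$\langle|J_{T_2}e|^{-p}\rangle\le1-p/2$ for small $p$. As $\tau,D_0\to0$,
(\ref{YW}) and (\ref{cone}) show that $D_{T_2}/D_0-|J_{T_2}e|\to0$ uniformly,
where $e$ is the initial direction of separation. For larger $D_0$ we use
$D_{T_2}\ge cD_0$. Hence
$\langle D_{T_2}^{-p}\rangle\le(1-p/4)D_0^{-p}+C$. Iterating this inequality
leaves $k_2/(1-k_1)$ unchanged, so Harris' theorem applies at a multiple of
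$T_2$ and proves (\ref{mix}). Giving a single particle an auxiliary companion
shows that its law also converges in total variation, to a unique stationary
law.

To deduce (\ref{upper}), seed particles on $\mathcal A_{-s}$, uniformly in
$Y$, at an integer time $-s$. Let $m^{(s)}$ and $\rho^{(s)}$ be the resulting
mass and density in the cube at time $0$. On the attractor, $Y$ follows the
Lipschitz field $u(Y-w_t(Y))$, whose divergence is $O(\tau)$ because
$\nabla\cdot u=0$. The change from $Y$ to $X$ is bi-Lipschitz with Jacobian
$1+O(\tau)$. Therefore
\begin{equation}
 \rho^{(s)}\ge e^{-C_1\tau(s+1)}
 \label{jac}
\end{equation}
for a constant $C_1$. At time $-s$, the clouds seeded at $-s-1$ and $-s$ have
densities in $Y$ that differ by a function $\psi$, with $|\psi|\le C\tau$ and
$\int\psi=0$. Given the flow up to time $-s$, the mean of
$(m^{(s+1)}-m^{(s)})^2$ is the integral of $\psi(y)\psi(y')$ against the
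probability that both particles end in the cube. We may subtract from that
probability its value for one fixed pair state. Since $D^{-p}$ is integrable,
(\ref{mix}) bounds the mean by $C\tau^2e^{-cs}$. Thus $m^{(s)}$ converges in
mean square. By the one-particle convergence, its limit has the same
correlation as $m_r$ with every bounded functional of a finite stretch of the
past flow. So the limit is $m_r$, and
\begin{equation}
 \langle(\rho_r-\rho^{(s)})^2\rangle\le C\tau^2r^{-6}e^{-cs}.
 \label{var}
\end{equation}
If $z=\ln(1/\rho)\le2C_1\tau$, then (\ref{upper}) is trivial. Otherwise take
$s+1=\lfloor z/(2C_1\tau)\rfloor$. By (\ref{jac}),
$\rho^{(s)}-\rho\ge\sqrt\rho-\rho\ge c\tau\sqrt\rho$. Chebyshev's inequality
and (\ref{var}) give $F_{r,\tau}(\rho)\le Cr^{-6}\rho^{\,c/\tau-1}$. This is
(\ref{upper}) after decreasing $c$ and $\tau_0$.

The other two bounds require histories that eject particles from a fixed
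region for a long time $T$, with probability $e^{-CT}$ uniformly in $\tau$.
Prescribing the flow to accuracy $\tau$ would be too costly. We use instead
the reversal $u_t\to-u_{-t}$, which undoes the motion of tracers but leaves
the centrifugal drift $-\tau u\cdot\nabla u$ unchanged. The reference flow is
the oscillating vortex
\[
 v_t(x)=\Omega(t)\times(\sin x_1,\sin x_2,\sin x_3),\qquad
 \Omega_n(t)=\sqrt2\,\sin(2\pi nt),\quad n=1,2,3.
\]
It belongs to $\cH$, and is odd and $1$-periodic in time. Its mean drift
$b=-\int_0^1v\cdot\nabla v\,dt$ has components $b_i=s_i\sum_{j\ne i}c_j$,
where $s_i=\sin x_i$ and $c_i=\cos x_i$. The symmetric matrix $\nabla b$ is
the diagonal matrix with entries $s_i^2+\sum_{j\ne i}c_ic_j$, minus
$s\otimes s$. Using $c_ic_j\ge1-(x_i^2+x_j^2)/2$, we find
\begin{equation}
 b(0)=0,\qquad \nabla b\ge(2-\tfrac32|x|^2)\,I\ge\tfrac12I
 \quad\text{for }|x|\le1 .
 \label{source}
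\end{equation}

Let $\|\cdot\|_\sigma$ be the supremum norm on the complex strip
$\max_i|\mathrm{Im}\,x_i|<\sigma$, which we call strip $\sigma$. Put
$\sigma_j=1+1/(j+1)$ and $A=1+\sup_t\|v_t\|_3$, and let $\omega$ be a small
absolute constant. For $T=2^j$, let $\cG_j$ be the set of continuous paths
$u:[0,T]\to\cH$ that vanish at both ends and, together with their tracer
flows $\phi_t$, satisfy
\begin{equation}
 \sup_t\|u_t-\omega v_t\|_3\le(2-2^{-j})\omega^2,\quad
 \sup_t\|\phi_t-\id\|_{\sigma_j}\le(2-2^{-j})A\omega,\quad
 \|\phi_T-\id\|_{\sigma_j}\le2^{-j}A\omega .
 \label{good}
\end{equation}
Let $p_j$ be the probability of $\cG_j$ for the Brownian bridge of $QB$ on
$[0,T]$. The central estimate is
\begin{equation}
 p_j\ge e^{-C2^j}.
 \label{echo}
\end{equation}
Its proof combines the Cauchy--Schwarz bound for returns of symmetric random
walks~\cite{kesten} with the shrinking strips familiar from KAM theory. For
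$j=0$, the first condition in (\ref{good}) implies the others, so $p_0>0$.
For the induction, put $\epsilon=2^{-j}A\omega$ and
$\Delta=(\sigma_j-\sigma_{j+1})/5$. For small $\omega$ we have
$\epsilon\le\Delta/2$ at every $j$.

We first sort the paths of $\cG_j$ by their final maps $g=\phi_T$. The $k$th
Fourier mode of $g-\id$ has norm at most $\epsilon e^{-\Delta|k|_1}$ on strip
$\sigma_j-\Delta$. The modes with $|k|_1>C\Delta^{-2}$ therefore contribute
at most $\epsilon/64$ in total. Partition the range of each of the remaining
$n=O(\Delta^{-6})$ modes into pieces of diameter $\epsilon/(16n)$ in this
norm. This divides $\cG_j$ into $M_j\le(Cn)^{6n}$ classes, so that
$\ln M_j\le C(j+1)^{14}$. Within a class,
$\|g-g'\|_{\sigma_j-\Delta}\le\epsilon/8$. Two independent bridges $u,u'$ lie
in $\cG_j$ and in the same class with probability at least $p_j^2/M_j$.

Now follow $u$ by the reversed path $-u'_{T-s}$, $0\le s\le T$. Reversal
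preserves the bridge law and the reference flow. The combined tracer flow is
$\hat\phi_t=\phi_t$ for $t\le T$, and
$\hat\phi_{T+s}=\phi'_{T-s}\circ g'^{-1}\circ g$. By Cauchy's estimate,
$|\nabla g'-I|\le1/2$ on strip $\sigma_j-\Delta$. So $g'^{-1}$ is analytic,
with Lipschitz constant $2$, on strip $\sigma_j-2\Delta$. On strip
$\sigma_j-3\Delta$ we then have
\[
 |\hat\phi_{2T}-\id|\le\epsilon/4,\qquad
 |\hat\phi_t-\id|\le(2-2^{-j})A\omega+\epsilon/4 .
\]
A bridge of length $2T$ consists of two independent bridges of length $T$,
plus $e_t=\xi\min(t,2T-t)/T$. Here $\xi$ is an independent centered Gaussian
with covariance $TQQ^*/2$. Require
$\|\xi\|_3\le\kappa_j=\omega^24^{-j}\Delta^3/64$, which has probability at
least $e^{-C(j+1)}$. Adding $e_t$ changes the tracer flow to
$\hat\phi_t\circ\chi_t$, where $\chi_t$ is the flow of
$(\nabla\hat\phi_t)^{-1}e_t(\hat\phi_t)$. On strip $\sigma_j-4\Delta$ we have
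$|\nabla\hat\phi_t|\le2/\Delta$. Since the determinant is $1$, the inverse
matrix has norm at most $4/\Delta^2$. Thus $\chi_t$ moves points of strip
$\sigma_{j+1}$ by at most $8T\kappa_j/\Delta^2<\Delta$, and the tracer flow
changes there by at most $16T\kappa_j/\Delta^3\le\epsilon/4$. All three
conditions (\ref{good}) now hold at level $j+1$. Hence
\[
 \ln(1/p_{j+1})\le2\ln(1/p_j)+C(j+1)^{14}.
\]
Dividing by $2^{j+1}$ and summing proves (\ref{echo}).

Next we show that every flow in $\cG_j$, $j\ge1$, ejects particles. Consider
two particles with initial $|W|\le\ell_1=\tau_1U$ and
$|\delta W_0|\le2|\delta Y_0|$. Assume that $\tau\le\omega$ is sufficiently
small, in terms of $\ell_1$ only. If both particles end in the ball
$|X_T|\le0.9$, we claim that
\begin{equation}
 |\delta Y_0|\le2q,\qquad q=\exp(C\tau-\tau\omega^2T/4).
 \label{eject}
\end{equation}
Furthermore, for fixed $W_0$ and any Borel subset $\mathcal B$ of this ball,
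\begin{equation}
 \mathrm{vol}\{Y_0:X_T\in\mathcal B\}\le q^3\,\mathrm{vol}\,\mathcal B .
 \label{volume}
\end{equation}

In proving these claims, $O(h)$ will denote a quantity bounded by $C_0h$ for
each particle, whose difference between the particles is bounded by
$C_0h|\delta Y|$. The constant $C_0$ is absolute and independent of $\omega$.
Such bounds can be multiplied. By (\ref{cone}), $|\delta W|\le2|\delta Y|$ at
all times, so $\ln|\delta Y|$ varies at a rate of order $\omega$ at most.
Integrating the second equation of (\ref{YW}) gives
$W_t=O(\tau\omega+(1+\ell_1)e^{-t/(2\tau)})$, which is $O(\tau\omega)$ for
$t\ge1/2$. For $t\ge1$ and $t-1/2\le s\le t$, we have $X_s-Y_t=O(\omega)$,
and thus $u_s(X_s)=\omega v_t(Y_t)+O(\omega^2+\omega(t-s))$. Integrating
again gives $W_t=\tau\omega v_t(Y_t)+O(\tau\omega^2)$. Now remove the tracer
motion by setting $Z=\phi_t^{-1}(Y)$, so that
\[
 \dot Z=[\nabla\phi_t(Z)]^{-1}\,[u(Y-W)-u(Y)].
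\]
By (\ref{good}) and Cauchy's estimates, $Y=Z+O(\omega)$ and the matrix is
$I+O(\omega)$. Taylor expansion in $W$ and integration over one period yield
\begin{equation}
 Z_1=Z_0+O((1+\ell_1)\tau),\qquad
 Z_{n+1}=Z_n+\tau\omega^2\,b(Z_n)+O(\tau\omega^3)\quad(n\ge1).
 \label{map}
\end{equation}
We fix $\omega$ small enough for the following steps. At the end,
$|Z_T|\le0.95$. If $|Z_{n+1}|\le0.95$ with $n\ge1$, then $|Z_n|\le1$, and
(\ref{source}) gives
$|Z_{n+1}|\ge(1+\tau\omega^2/2)|Z_n|-C_0\tau\omega^3$. This forces
$|Z_n|\le0.95$. So both particles are in the unit ball for $1\le n\le T$.
There (\ref{source}) and (\ref{map}) give
$|\delta Z_{n+1}|\ge e^{\tau\omega^2/4}|\delta Z_n|$. Since $Z_0=Y_0$, we
obtain $|\delta Y_0|\le q|\delta Z_T|$, and (\ref{eject}) follows. At fixed
$W_0$, the map $X_T\mapsto Y_T$ has Lipschitz constant $1+C\tau$, the map
$Y_T\mapsto Z_T$ preserves volume, and $Z_T\mapsto Y_0$ has Lipschitz
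constant $q$. This proves (\ref{volume}), after enlarging the constant in
$q$.

The smallness of $\tau$ just assumed is only a choice of units. Lengthening
the unit of time decreases $\tau_1$, dilates $\cK$, and leaves $\ell_1$,
$\St^*_r$ and the form of (\ref{ns}) unchanged. We choose the unit so that
(\ref{eject}) and (\ref{volume}) hold for all $\tau\le\tau_1$, with
$\tau_1\le1/100$ and $\cK\supset\{\|u\|_3\le1\}$. This affects only the
constants in the final bounds.

These histories are realized by the actual flow as follows. Fix
$t_0=1/(20\Lambda)$. For $\beta\in\cG_j$, let $\beta^x$ be its translate in
space by $x$. Suppose that, for every $\beta$, a fraction at least $f$ of the
points $x$ is declared admissible, by a rule that may depend on the flow up
to time $0$. Given the flow up to time $-t_0$, and for $\kappa\le1/4$,
\begin{equation}
 \PP\Big(\sup_{0\le t\le T}\|u_t-\beta^x_t\|_3\le\kappa
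 \text{ for some admissible }(\beta,x)\Big)\ge c\,f^2\kappa^Ce^{-CT}.
 \label{steer}
\end{equation}
Indeed, (\ref{stop}) first gives $\|u_0\|_3\le\kappa$ with probability at
least $c\kappa^C$. Brownian motion from $u_0$ is a bridge plus the
independent linear interpolation between $u_0$ and $u_T$. The event
$\|u_T\|_3\le\kappa$ has probability at least $c(\kappa/\sqrt T)^{\dim\cH}$.
The bridge law is unchanged by a uniformly random translation, so the bridge
is an admissible $\beta^x$ with probability at least $fp_j$. All these paths
stay inside $\cK$, and (\ref{girsanov}) and (\ref{echo}) give (\ref{steer}).
On this event, Gronwall's inequality shows that each particle ends within
$\kappa e^{CT}$ of the position it would reach in the flow $\beta^x$.

To prove (\ref{lower}), let $T\ge2$ be the least power of two with
$q^3\le e^{-7\tau}\rho$. Then $T\le C[1+\tau^{-1}\ln(1/\rho)]$. Let
$\mathcal B$ be the centered cube of side $r(1+2\tau)$, which lies in the
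ball of radius $0.9$. In the flow $\beta^x$, a particle starting from $(Y,W)$
ends in $x+\mathcal B$ exactly when the one starting from $(Y-x,W)$ ends in
$\mathcal B$ under $\beta$. Integrate (\ref{volume}) against $\mu_0$. The
final mass in $x+\mathcal B$, averaged over $x$, is then at most
$e^{-\tau}\rho\,(r/2\pi)^3$. By Markov's inequality, it is at most
$\rho\,(r/2\pi)^3$ for a fraction $f\ge1-e^{-\tau}$ of the points $x$.
Declare these admissible, and take $\kappa e^{CT}=r\tau/2$. On the event
(\ref{steer}), we have $\rho_r\le\rho$ at time $T$ for all cubes whose
centers lie in a set of volume $(r\tau)^3$. By homogeneity and stationarity,
$F_{r,\tau}(\rho)$ is the mean volume fraction of centers with
$\rho_r\le\rho$. It is thus at least $c(r\tau)^Ce^{-CT}$, which is
(\ref{lower}).

It remains to prove the first inequality in (\ref{scales}); the second
follows by nesting the cubes. It is enough to treat $R=1$. Suppose that
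$m_r\le m$ at time $-t_0$. Choose a reference trajectory on the attractor
that is at the center of the cube at that time. Cutting a segment into pieces
of length at most $r$ gives $\tau|\delta u|\le\St_r^*(|\delta X|+r)$. So
(\ref{cone}) holds with $\theta=1/5$ and $\ell=r$. Every particle outside the
cube has $|\delta X|\ge r/2$ relative to the reference trajectory, and
therefore $|\delta Y|\ge r/4$ and $|\delta W|\le|\delta Y|$. During the next
time $t_0$, the sum $|\delta Y|+|\delta W|$ grows by a factor at most
$e^{1/10}$. By (\ref{YW}), the change of $\delta Y$ and the increase of
$|\delta W|$ are then at most $0.12|\delta Y_{-t_0}|$. Whatever the flow,
these outside particles thus satisfy
\[
 |\delta Y_0|\ge r/5,\qquad|\delta W_0|\le2|\delta Y_0|
\]
for every choice of lifts. Let $T\ge2$ be the least power of two with
$2q<r/5$, so that $T\le C\tau^{-1}\ln(2/r)$.

For $\beta\in\cG_j$, let $X_T^x$ be the final position of the reference
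particle in the flow $\beta^x$. The map $x\mapsto X_T^x-x$ of the periodic
box is homotopic to $x\mapsto X_0-x$, so it vanishes somewhere. Its Lipschitz
constant is at most $e^{CT}$. Hence the reference particle ends within $0.9$
of $x$ for a fraction $f\ge ce^{-CT}$ of the points $x$, which we declare
admissible. By (\ref{eject}), none of the outside particles can end in the
same ball. Take $\kappa e^{CT}=0.01$. On the event (\ref{steer}), the ball of
radius $0.89$ about $x$ then holds mass at most $m$. It contains every unit
cube centered within $0.02$ of $x$. Homogeneity and stationarity give
$\PP(m_1\le m)\ge ce^{-CT}\,\PP(m_r\le m)$, and the bound on $T$ completes
the proof of (\ref{scales}).

In summary, in the flow (\ref{ns}) the probability of deep voids at weak
inertia is algebraic, with exponents of order $1/\tau$ that are common to
dissipative and inertial scales. Independence of scale persists at any
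inertia wherever $\St^*_r\le1/10$. In this setting, slopes that vary with $r$
can only be crossovers. The results do not exclude an approximate collapse
over a limited range of densities, as observed in~\cite{bec}. We have not
estimated how the constants depend on the Reynolds number, and the asymptotic
tail may lie well beyond the densities sampled there. The proofs use the
spectral cutoff, the forcing of all modes and the bound on the velocity. It
remains open whether these can be removed, whether $\alpha_-=\alpha_+$, and
whether $\alpha_-$ stays positive beyond $\tau_0$.

\end{document}
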